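\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Threshold temperature of the pairwise entanglement in quantum double-tetrahedral chain and related lattices with different Land\'e g-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong-field threshold temperature of the pairwise entanglement is rigorously determined for the spin-1/2 double-tetrahedral chain, and for the same decoration of any regular lattice, with either Ising or fully quantum nodal spins. For Ising nodal spins, the threshold never exceeds an explicit temperature $T_*$ and tends to it as the field $h$ grows. The same limit holds for quantum nodal spins if their g-factor $g_I$ is larger than the g-factor $g_H$ of the triangles. For $g_I<g_H$, an arbitrarily weak transverse coupling of the nodal spins changes the outcome, which is then decided by one combination $\Lambda$ of the exchange constants. The threshold has a different explicit limit if $\Lambda<0$. If $\Lambda>0$, it diverges as $(g_H-g_I)h/(3\ln h)$, so that a weak pairwise entanglement survives at any temperature. All estimates are uniform in the lattice size.
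\end{abstract}

\noindent\textbf{Keywords:} double-tetrahedral chain, thermal entanglement, Land\'e g-factors, rigorous results

\section{Introduction}

How much heating quantum entanglement can withstand is a basic question for quantum information and for the physics of magnets~\cite{Ami08}. Spin lattices with bounded couplings become separable above a size-independent temperature~\cite{Bak24}, but a strong magnetic field can delay this. Two interacting qubits can be entangled at any temperature~\cite{Kam02}, the optimal local fields being of the order $T\ln T$~\cite{Kuw11}, and tuned fields on indirectly coupled spins were studied in Ref.~\cite{Kuw12}. Conversely, separability persists for fields up to a small multiple of $T\ln T$~\cite{Bak26}. These works do not give the threshold of a given spin pair in an extended magnet placed in a uniform field.

The spin-1/2 Ising-Heisenberg double-tetrahedral chain was solved in Ref.~\cite{Ant09}. G\'alisov\'a~\cite{Gal19} studied its concurrence for $g_I=6$, $g_H=2$, located the threshold temperature numerically, and observed a weak entanglement well above the saturation field. She later treated the planar version in zero field~\cite{Gal20}. Both studies rely on the nodal spins being classical.

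In this paper, we remove this restriction and find the strong-field threshold in closed form for all unequal g-factors, on the chain and on regular lattices of any dimension. The main result is the theorem in Section~3. It shows that the threshold is unbounded in the field exactly when $g_I<g_H$, the nodal spins are quantum, and $2J_I+J_H(1-\Delta)\ge0$. We also show that the lower threshold reported in Ref.~\cite{Gal19} above saturation is not a true zero of the concurrence.

\section{Model and rigorous calculation of the concurrence}

Take a finite simple graph whose vertices all have degree $q\ge2$. Each vertex $i$ carries a nodal spin-1/2 $\hat{\boldsymbol\sigma}_i$. Each edge $e$ carries a triangle of spins-1/2 with the total spin $\hat{\mathbf L}_e=\sum_{j=1}^3\hat{\mathbf S}_{e,j}$. A ring gives the double-tetrahedral chain. The Hamiltonian is
\begin{align}
\hat{\cal H}={}&J_H\sum_e\sum_{j=1}^3(\hat{\mathbf S}_{e,j}\cdot\hat{\mathbf S}_{e,j+1})_\Delta
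+\sum_e\sum_{i\in e}\big[J_I\hat L_e^z\hat\sigma_i^z+J_\perp(\hat L_e^x\hat\sigma_i^x+\hat L_e^y\hat\sigma_i^y)\big]\nonumber\\
&-h_H\sum_e\hat L_e^z-h_I\sum_i\hat\sigma_i^z, \label{H}
\end{align}
where $(\hat{\mathbf S}\cdot\hat{\mathbf S}')_\Delta=\Delta(\hat S^x\hat S'^x+\hat S^y\hat S'^y)+\hat S^z\hat S'^z$ and $\hat{\mathbf S}_{e,4}=\hat{\mathbf S}_{e,1}$. The Zeeman terms are $h_X=g_Xh$ with $g_I,g_H>0$ and $h\ge0$. We set $\mu_B=k_B=1$ and $\beta=1/T$. The model of Ref.~\cite{Gal19} is the ring with $J_\perp=0$.

We count reversed spins (magnons) by $\hat n_i=\frac12-\hat\sigma_i^z$ and $\hat k_e=\frac32-\hat L_e^z$, and put $\hat b_e=\hat L_e^+$ and $\hat a_e=\sum_{i\in e}\hat\sigma_i^+$. Fix a \emph{central} triangle $e=0$ with the nodal neighbours $l,r$, and omit its index. The Gibbs state is invariant under rotations about the $z$-axis and under permutations within a triangle. The concurrence~\cite{Woo98,OCo01} of two spins of the central triangle is therefore
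\begin{equation}
{\cal C}=2\max\{0,{\cal G}\},\qquad {\cal G}=|z|-\sqrt{p_\uparrow p_\downarrow}. \label{C}
\end{equation}
Here $z=\langle\hat S_1^+\hat S_2^-\rangle$, and $p_\uparrow$, $p_\downarrow$ are the probabilities that both spins point up or both point down. By the permutation symmetry,
\begin{equation}
z=\tfrac16\langle\hat b^\dagger\hat b-\hat k\rangle,\qquad
p_\downarrow=\tfrac16\langle\hat k(\hat k-1)\rangle,\qquad
p_\uparrow=\tfrac16\langle(3-\hat k)(2-\hat k)\rangle. \label{zp}
\end{equation}
We use the basis of one quartet ($k=0,\dots,3$) and two chiral doublets ($k=1,2$) for each triangle. The operators in Eq.~(\ref{zp}) are diagonal in it. For $k=1,2$, the first of them equals $1/3$ in the quartet and $-1/6$ in the doublets, and it vanishes for $k=0,3$.

A rotation of all nodal spins by $\pi$ about the $z$-axis reverses the sign of $J_\perp$. Measuring the energy from the fully polarized state, we may thus write
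\begin{gather}
\hat{\cal H}=\varepsilon\hat N+\delta\hat K+\hat D+\hat V,\qquad
\hat K=\sum_e\hat k_e,\qquad \hat N=\hat K+\sum_i\hat n_i, \label{Hm}\\
\hat D=J_I\sum_e\sum_{i\in e}\hat n_i\hat k_e+\sum_e\hat d_e,\qquad
\hat V=-t\sum_e(\hat b_e^\dagger\hat a_e+\hat a_e^\dagger\hat b_e),\nonumber\\
t=\tfrac12|J_\perp|,\qquad \varepsilon=h_I-\tfrac32qJ_I,\qquad
\delta=h_H-h_I+(\tfrac32q-1)J_I+J_H(\Delta-1).\nonumber
\end{gather}
The diagonal term $\hat d_e$ equals $\frac12k(k-1)J_H(1-\Delta)$ in the quartet and $kJ_H(1-\Delta)-J_H(1+\Delta/2)$ in the doublets. The magnon number $\hat N$ is conserved.

Below, $T_0>0$ is arbitrary but fixed. The constants $\kappa>0$ and those implied by $O(\cdot)$ may depend on $T_0$, $q$, the g-factors and the exchange parameters. They do not depend on $h$, on $T\ge T_0$ or on the graph.

\subsection{Ising nodal spins}

Introduce
\begin{equation}
A=e^{\beta J_H(1-\Delta)},\quad B=e^{\beta J_H(1+\Delta/2)},\quad u=\frac{A+2B}{3},\quad v=\frac{|A-B|}{3},\quad \xi=e^{-\beta(h_H-J_I)}. \label{uv}
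\end{equation}
Let $J_\perp=0$. Given $n_l+n_r=j$, the central triangle is in the Gibbs state of an isolated triangle (cf.\ Ref.~\cite{Wan01}) with the fugacity $\xi_j=\xi e^{-\beta J_Ij}$. The sectors $k=0,1,2,3$ then have the weights $1$, $3u\xi_j$, $3u\xi_j^2$, $\xi_j^3$. Let $w_j$ be the probability of $n_l+n_r=j$ given $k=0$, and put $m_k=\sum_jw_j\xi_j^k$. Equation~(\ref{zp}) gives
\begin{equation}
\frac{z^2}{p_\uparrow p_\downarrow}=\frac{v^2(m_1+m_2)^2}{(1+um_1)(um_2+m_3)}. \label{ratio}
\end{equation}
Whatever the states of the triangles, reversing a nodal spin costs at least $\Gamma_I=h_I-\frac32q|J_I|$. Hence
\begin{equation}
1-w_0\le2e^{-\beta\Gamma_I}. \label{w0}
\end{equation}

Suppose that $A\neq B$ and $\max\{A,B\}>1$; this condition does not depend on $\beta>0$. Then $v^2/u$ is the product of $\max\{A,B\}$ and a decreasing function of $\min\{A,B\}/\max\{A,B\}$, and it increases strictly from $0$ to $\infty$ with $\beta$. We define $T_*$ as the unique temperature at which $v^2=u$, that is,
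\begin{equation}
(A-B)^2=3(A+2B). \label{Tstar}
\end{equation}
In the remaining cases $v=0$ or $v<u\le1$, so that $v^2<u$ at all temperatures, and we set $T_*=0$.

\subsection{Temperatures of the order of the field}

Let $J_\perp$ be arbitrary from now on. Denote by $\hat V_0$ the sum of all exchange terms of Eq.~(\ref{H}) that involve the central triangle. Let $\rho$, $\rho'$ be the Gibbs states of $\hat{\cal H}$ and $\hat{\cal H}-\hat V_0$. Pinsker's inequality for the relative entropy, $S(\rho\|\rho')\ge\frac12\|\rho-\rho'\|_1^2$, yields
\[
\|\rho-\rho'\|_1^2\le S(\rho\|\rho')+S(\rho'\|\rho)=\beta\,{\rm Tr}\,(\rho'-\rho)\hat V_0\le\beta\|\hat V_0\|\,\|\rho-\rho'\|_1 .
\]
The spins of the central triangle are independent in $\rho'$. Thus $z=O(\beta)$ and $p_\uparrow p_\downarrow=[2\cosh(\beta h_H/2)]^{-4}+O(\beta)$. For every fixed $M$, it follows that
\begin{equation}
{\cal C}=0\quad\text{if $\beta h\le M$ and $\beta$ is small enough}. \label{hot}
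\end{equation}
In particular, ${\cal C}=0$ for all $T\ge h/M$ once $h$ is large. The rest of this section treats the range
\begin{equation}
g_I\ne g_H,\qquad T_0\le T\le h/M,\qquad \text{$M$ and $h$ sufficiently large}. \label{range}
\end{equation}

\subsection{Reduction to a finite cluster}

We regard a triangle as a single site. The sites with the larger g-factor are called \emph{heavy}, and the others \emph{light}. Put $\varepsilon'=\min\{\varepsilon,\varepsilon+\delta\}$. The first two terms of Eq.~(\ref{Hm}) equal $\varepsilon'\hat N$ plus $|\delta|$ times the number of magnons on heavy sites. Define
\begin{equation}
x=e^{-\beta\varepsilon'},\qquad y=e^{-\beta|\delta|},\qquad \eta=\beta/|\delta|+y,\qquad \nu=\delta^{-2}+y.
\end{equation}
All four numbers can be made as small as we wish in the range~(\ref{range}). Since $\beta\varepsilon'x\le1$, and both $\varepsilon'$ and $|\delta|$ are of the order of $h$,
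\begin{equation}
\beta x=O(1/|\delta|),\qquad x\eta+\eta^2=O(\nu). \label{small}
\end{equation}

We use the standard trajectory and polymer representation of quantum lattice systems~\cite{Gin69}. Expansion in $\hat V$ writes the partition function as a sum over closed trajectories of basis states in the imaginary time $[0,\beta]$. Each jump moves a magnon between a heavy and a light site. The matrix elements of $-\hat V$ are non-negative in our basis, for any sign of $J_H$ and $\Delta$. The trajectories thus carry a probability measure, whose marginal at time zero is the diagonal of the Gibbs state.

Call a heavy site \emph{active} if it holds a magnon at some time. Two heavy sites are \emph{adjacent} if they share a light neighbour. For a connected set $\gamma$ of heavy sites, consider the trajectories on $\gamma$ and its light neighbours in which all sites of $\gamma$ are active, the other heavy sites being kept polarized. Let $w(\gamma)$ be their total weight, divided by the partition function of the same light sites with no active heavy site. This divisor is at least $1$. An inactive heavy site has no jumps and contributes nothing to $\hat D$. Hence the components of the set of active sites have a distribution proportional to $\prod_\gamma w(\gamma)$.

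To bound $w(\gamma)$, note that a trajectory is fixed by the initial states of the light sites, the trajectories of the heavy sites, and the light partner of each jump. There are at most $8^{q|\gamma|}$ initial states and at most $q$ partners per jump. The matrix element of a light site is at most $2$, the term $\hat D$ gives a factor of at most $\kappa^{|\gamma|}$, and the conserved magnon number $N\ge1$ gives the factor $x^N$.

After these factors are taken out, we drop all constraints imposed by the light sites. What remains is a product of trajectory sums for single heavy sites. Each of them describes one or three independent spins-1/2 with the Hamiltonian
\[
|\delta|\big(\tfrac12-\hat S^z\big)-2qt\,(\hat S^++\hat S^-).
\]
Its eigenvalues are $O(1/|\delta|)$ and $|\delta|+O(1/|\delta|)$, and its mixing angle is $O(1/|\delta|)$. The active trajectories of one site have the weight of the full trace minus $1$, which is $O(\eta)$. Those starting with at least $k\ge1$ magnons have the weight $O(\nu^k)$.

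Let ${\cal E}$ be a set of basis states of the central triangle, each having at least $k\ge1$ magnons. Let $w_{\cal E}(\gamma)$ be the part of $w(\gamma)$ in which ${\cal E}$ occurs at time zero. Then $N\ge k$, and we obtain
\begin{equation}
w(\gamma)\le x(\kappa\eta)^{|\gamma|},\qquad
w_{\cal E}(\gamma)\le
\begin{cases}
x^k(\kappa\eta)^{|\gamma|}, & g_I>g_H,\ \gamma\cap\{l,r\}\neq\emptyset,\\
\kappa\,(x\nu)^k(\kappa\eta)^{|\gamma|-1}, & g_I<g_H,\ 0\in\gamma .
\end{cases} \label{wb}
\end{equation}
At most $\kappa^m$ connected sets of size $m$ contain a given site, so the sums over $\gamma$ below converge geometrically. The probability that $\gamma$ is a component is at most $w(\gamma)$. A given heavy site is thus active with a probability $O(x\eta)$.

\emph{The case $g_I>g_H$.} If $l$ and $r$ are inactive, the central triangle is isolated and has the fugacity $\xi=x/A$. Otherwise, a single component meets $\{l,r\}$. By Eq.~(\ref{wb}), $P({\cal E})$ differs from its value for the isolated triangle by $O(x^k\eta)$. Therefore $|z|=\xi[v+O(x+\eta)]$, $p_\downarrow=\xi^2[u+O(x+\eta)]$ and $p_\uparrow=1+O(x)$. As $u$ is bounded away from zero for $T\ge T_0$,
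\begin{equation}
{\cal G}=\xi\,\big[v-\sqrt u+O(x+\eta)\big]. \label{G1}
\end{equation}

\emph{The case $g_I<g_H$.} Summing over the component of the central triangle gives
\[
P({\cal E})=\sum_{\gamma\ni0}w_{\cal E}(\gamma)\,\varrho(\gamma).
\]
Here $\varrho(\gamma)=1+O(|\gamma|x\eta)$ is the probability that all heavy sites in or adjacent to $\gamma$ are inactive. Let $\Omega$ be the cluster formed by the central triangle, the $2(q-1)$ triangles adjacent to it and their nodal spins, all other triangles being kept polarized. The same representation holds for $\Omega$, with the same weights for $\gamma\subset\Omega$. A connected set that contains $0$ and leaves $\Omega$ has at least three elements. Equations~(\ref{small}) and~(\ref{wb}) thus give
\begin{equation}
P({\cal E})=O(x^k\nu^k),\qquad
P({\cal E})-P_\Omega({\cal E})=O\big(x^k\nu^k(x\eta+\eta^2)\big)=O(x^k\nu^{k+1}). \label{loc}
\end{equation}

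\subsection{Strong-field expansion for $g_I<g_H$ and $J_\perp\ne0$}

We now work in $\Omega$, whose Hilbert space has a bounded dimension, and use the Schrieffer-Wolff transformation~\cite{Bra11}. Let $\hat P_j$ project onto $K=j$, and let $\tilde P_j$ be the spectral projector of $\delta\hat K+\hat D+\hat V$ for the eigenvalues near $j\delta$. For large $\delta$, $\tilde P_j$ is a convergent series in $1/\delta$ whose $n$th term contains $n$ factors $\hat D+\hat V$. Each factor changes $K$ by at most one. The unitary operator $\hat U=\sum_j\tilde P_j\hat P_j(\hat P_j\tilde P_j\hat P_j)^{-1/2}$ therefore commutes with $\hat N$ and satisfies
\begin{gather*}
\hat P_i\hat U\hat P_j=O(\delta^{-|i-j|}),\qquad \hat P_j\hat U\hat P_j=\hat P_j+O(\delta^{-2}),\\
\hat P_{j+1}\hat U\hat P_j=-\delta^{-1}\hat P_{j+1}\hat V\hat P_j+O(\delta^{-2}).
\end{gather*}
The operator $\hat U^\dagger\hat{\cal H}\hat U$ has the diagonal blocks $\varepsilon\hat N+j\delta+\hat W_j$ with $\hat W_j=O(1)$, and no others. For an observable $\hat X$ of the central triangle,
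\begin{equation}
{\rm Tr}\,\hat Xe^{-\beta\hat{\cal H}}=\sum_jy^j\,{\rm Tr}\,\hat P_j\hat U^\dagger\hat X\hat U\hat P_j\,x^{\hat N}e^{-\beta\hat W_j}. \label{bands}
\end{equation}
If $\hat X$ vanishes on the states with fewer than $k$ magnons, the $j$th term only involves $N\ge\max\{j,k\}$. This term and all its remainders then carry the factor $x^{\max\{j,k\}}$. For $\hat X=1$, the terms $j\ge1$ change the partition function by a factor $1+O(xy)$.

\emph{The term $j=0$.} Put $\hat\Psi=\hat U\hat P_0$ and $\hat\Psi_i=\hat P_i\hat\Psi$. We project the identity $(\delta\hat K+\hat D+\hat V)\hat\Psi=\hat\Psi\hat W_0$ onto $K=0,1,2$ and use $\hat D\hat P_0=0$. The first projection shows that $\hat W_0=O(1/\delta)$, and the three together give
\begin{gather*}
\hat\Psi_1=-(\delta+\hat D)^{-1}\hat V\hat P_0+O(\delta^{-3}),\qquad
\hat\Psi_2=-(2\delta+\hat D)^{-1}\hat P_2\hat V\hat\Psi_1+O(\delta^{-4}),\\
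\hat W_0=-\tau\sum_{e\in\Omega}\hat a_e^\dagger\hat a_e+O(\delta^{-2}),\qquad \tau=3t^2/\delta .
\end{gather*}
Starting from the polarized triangle, $\hat b^\dagger$ creates the quartet states $k=1$ and $k=2$ with the matrix elements $\sqrt3$ and $2$. Moreover, $\hat a^2=2\hat\sigma_l^+\hat\sigma_r^+$ and $\hat a^\dagger(\hat n_l+\hat n_r)\hat a=2\hat n_l\hat n_r$. Writing $\phi=t/\delta$, we find
\begin{align}
\tfrac16\hat\Psi^\dagger(\hat b^\dagger\hat b-\hat k)\hat\Psi
&=t^2\hat a^\dagger[\delta+J_I(\hat n_l+\hat n_r)]^{-2}\hat a+O(\delta^{-4})\nonumber\\
&=\phi^2\Big(\hat a^\dagger\hat a-\frac{4J_I}{\delta}\hat n_l\hat n_r\Big)+O(\delta^{-4}), \label{opz}\\
\tfrac16\hat\Psi^\dagger\hat k(\hat k-1)\hat\Psi
&=\frac{16t^4\,\hat n_l\hat n_r}{(\delta+J_I)^2[2\delta+J_H(1-\Delta)]^2}+O(\delta^{-6})\nonumber\\
&=4\phi^4\Big(1-\frac\Lambda\delta\Big)\hat n_l\hat n_r+O(\delta^{-6}), \label{opp}
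\end{align}
where
\begin{equation}
\Lambda=2J_I+J_H(1-\Delta). \label{Lam}
\end{equation}

These operators are averaged with the weight $x^{\hat N}e^{-\beta\hat W_0}$. At zeroth order in $\beta\tau$, the nodal spins are independent, and each is reversed with the probability $f=x/(1+x)$. At first order it suffices to keep the lowest contributing magnon number, because $\beta\tau x=O(\delta^{-2})$ by Eq.~(\ref{small}). The one-magnon trace of $\hat a^\dagger\hat a\sum_e\hat a_e^\dagger\hat a_e$ is $4+2(q-1)$. The expectation of $\sum_e\hat a_e^\dagger\hat a_e$ in the state with magnons at $l$ and $r$ is $2q$. The normalized averages are thus
\begin{equation}
\langle\hat a^\dagger\hat a\rangle_0=2f[1+(q+1)\beta\tau+O(\delta^{-2})],\qquad
\langle\hat n_l\hat n_r\rangle_0=f^2[1+2q\beta\tau+O(\delta^{-2})]. \label{av}
\end{equation}

\emph{The terms $j\ge1$.} Here we use $e^{-\beta\hat W_j}=1+O(\beta)$ and the leading order of $\hat U$, and abbreviate $\theta=\beta+\delta^{-1}+y$. The trace of $\hat b^\dagger\hat b-\hat k$ over the three states with $k=1$ vanishes, so all these terms together contribute $O(xy\theta)$ to $z$. The trace of $\frac16\hat b\,\hat k(\hat k-1)\hat b^\dagger$ over the same states is $\frac13(4+1+1)=2$. Hence the term $j=1$ contributes
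\[
2xy\phi^2\cdot2f+O(x^2y\delta^{-2}\theta)
\]
to $p_\downarrow$. The trace of $\frac16\hat k(\hat k-1)$ over the states with $k=2$ is $1$, so the terms $j\ge2$ contribute $x^2y^2[1+O(\theta)]$.

Put $R=\delta^{-4}+y\theta$ and note that $\nu^2=O(R)$. Collecting all terms and returning to the full lattice by Eq.~(\ref{loc}), we obtain
\begin{align*}
z&=2f\phi^2\Big[1+(q+1)\beta\tau-\frac{2J_If}{\delta}\Big]+O(xR),\qquad p_\uparrow=1+O(x\nu),\\
p_\downarrow&=F^2+O(x^2\nu R),\qquad F=2f\phi^2\Big[1+q\beta\tau-\frac{\Lambda}{2\delta}\Big]+xy .
\end{align*}
Since $t\ne0$, the number $F$ lies between two positive multiples of $x\nu$. Hence $\sqrt{p_\uparrow p_\downarrow}=F+O(xR)$. The leading terms $2f\phi^2$ cancel in ${\cal G}$, and so does the dependence on $q$. Throughout the range~(\ref{range}), we are left with
\begin{equation}
\frac{\cal G}{x}=\frac{J_\perp^2}{4\delta^3}\Big[\Lambda+\frac32\beta J_\perp^2+O(x)\Big]-y+O\big(\delta^{-4}+y(\beta+\delta^{-1}+y)\big). \label{G2}
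\end{equation}

\section{Analytical results and discussion}

We define the threshold temperature as $T_{th}(h)=\sup\{T>0:{\cal C}>0\}$, with $T_{th}=0$ if this set is empty. We begin with the Ising-Heisenberg model.

\medskip\noindent\textbf{Proposition.} \emph{Let $J_\perp=0$.}
\begin{enumerate}
\item[(i)] \emph{${\cal C}=0$ for $T\ge T_*$, whatever the field, the g-factors, $J_I$ and the lattice.}
\item[(ii)] \emph{If $0<T_1<T_*$ and $h$ is large enough, then ${\cal C}>0$ for all $0<T\le T_1$.}
\item[(iii)] \emph{Let $T_*>0$, $J_I\ge0$, $\Gamma_I>0$ and $h_H-J_I>\max\{J_H(1-\Delta),J_H(1+\Delta/2)\}$. Then ${\cal C}>0$ at all sufficiently low temperatures $T>0$.}
\end{enumerate}

\noindent\emph{Proof.} (i) For $T\ge T_*$ we have $v^2\le u$, and hence
\[
v^2(1+\xi_j)^2\le u(1+\xi_j)^2+\xi_j(1-u)^2=(1+u\xi_j)(u+\xi_j).
\]
The pair is thus separable for each value of $j$, and so is the mixture over $j$.

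(ii) Equation~(\ref{w0}) gives $|m_k/\xi^k-1|\le2e^{-\beta(\Gamma_I-6|J_I|)}$ for $k\le3$. This bound, as well as $\xi$ and $u\xi$, tends to zero as $h\to\infty$, uniformly in $T\le T_1$. Since $u\ge1/3$, the ratio~(\ref{ratio}) equals $(v^2/u)[1+o(1)]$. Finally, $v^2/u$ is at least its value at $T_1$, which exceeds $1$.

(iii) Now $m_k\le\xi^k$ and $m_1\ge w_0\xi$. The ratio~(\ref{ratio}) is therefore at least $v^2w_0^2/[(1+u\xi)(u+\xi)]$. As $T\to0$, we have $w_0\to1$, $u\xi\to0$, $u\to\infty$ and $v^2/u\to\infty$. \hfill$\square$

\medskip
For the parameters of Ref.~\cite{Gal19} ($q=2$, $\Delta=2$, $g_I=6$, $g_H=2$, $J_I>0$), Eq.~(\ref{Tstar}) gives $T_*\approx0.83|J_H|$ for $J_H<0$ and $T_*\approx1.035J_H$ for $J_H>0$. This is the exact limit of the upper threshold, which was seen there to level off. The conditions in (iii) say precisely that $h$ exceeds the saturation field $(J_I-J_H)/2$ or $J_I/2+J_H$, respectively. Thus no non-zero lower threshold exists above saturation, and by (ii) the entangled region does not close at any finite field. In this respect the numerical picture of Ref.~\cite{Gal19} must be corrected: the concurrence is exponentially small in this regime, but positive.

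We now turn to the full model~(\ref{H}).

\medskip\noindent\textbf{Theorem.} \emph{Let $h\to\infty$ with all other parameters fixed, and let $T_*$ and $\Lambda$ be given by Eqs.~(\ref{Tstar}) and~(\ref{Lam}). The following holds uniformly over all finite simple $q$-regular graphs.}
\begin{enumerate}
\item[(a)] \emph{If $g_I>g_H$ or $J_\perp=0$, then $T_{th}\to T_*$.}
\item[(b)] \emph{If $g_I<g_H$, $J_\perp\ne0$ and $\Lambda<0$, then $T_{th}\to3J_\perp^2/(2|\Lambda|)$.}
\item[(c)] \emph{If $g_I<g_H$, $J_\perp\ne0$ and $\Lambda>0$, then}
\begin{equation}
T_{th}=\frac{(g_H-g_I)h}{\displaystyle\ln\frac{4(g_H-g_I)^3h^3}{J_\perp^2\Lambda}+o(1)} . \label{main}
\end{equation}
\item[(d)] \emph{If $g_I<g_H$, $J_\perp\ne0$ and $\Lambda=0$, then $T_{th}$ lies between two positive multiples of $h/\ln h$.}
\item[(e)] \emph{If $g_I=g_H$, then $T_{th}$ stays bounded.}
\end{enumerate}
\emph{In the cases (a)--(c), for any fixed $T_0>0$ and $0<\alpha<1$, we have ${\cal C}>0$ on the whole interval $T_0\le T\le\alpha T_{th}$ once $h$ is large.}

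\medskip\noindent\emph{Proof.} (a) For $J_\perp=0$ this follows from the proposition. For $g_I>g_H$, the function $v-\sqrt u$ is continuous on $0\le\beta\le1/T_0$. It is negative for $T>T_*$, including $\beta=0$, and positive for $T<T_*$. Outside any fixed neighbourhood of $T_*$, it dominates the error in Eq.~(\ref{G1}) when $M$ and $h$ are large. The temperatures $T\ge h/M$ are covered by Eq.~(\ref{hot}), and $T_0$ is arbitrary.

(b)--(d) By Eq.~(\ref{hot}), only the range~(\ref{range}) has to be examined. Either $y\le\delta^{-4}$, or $\beta\le4\delta^{-1}\ln\delta$. The last error term in Eq.~(\ref{G2}) is thus $O(\delta^{-4})+y[o(1)+O(y)]$. For large $M$ and $h$, its second part is smaller than $y/2$ in modulus. Put $Y=4\delta^3y/J_\perp^2$. Then ${\cal G}<0$ whenever $Y$ exceeds a sufficiently large constant. Below this constant, $\beta\delta\ge3\ln\delta-O(1)$, so that $x$ and $y$ are $o(1)$ and
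\begin{equation}
\frac{4\delta^3}{J_\perp^2}\,\frac{\cal G}{x}=\Lambda+\frac32\beta J_\perp^2-Y+o(1) \label{sign}
\end{equation}
uniformly in $T$. Fix a small $\zeta>0$.

Let $\Lambda<0$, and take $T_0<3J_\perp^2/(2|\Lambda|)$. The right-hand side of Eq.~(\ref{sign}) is negative if $\frac32\beta J_\perp^2\le|\Lambda|-\zeta$. If $\frac32\beta J_\perp^2\ge|\Lambda|+\zeta$, then $Y=o(1)$ and it is positive. This proves (b).

Let $\Lambda>0$. The right-hand side is positive if $Y\le\Lambda-\zeta$. If $Y\ge\Lambda+\zeta$, then $\beta=O(\delta^{-1}\ln\delta)$ and it is negative. Hence $Y\to\Lambda$ at the threshold, that is, $\delta/T_{th}=\ln[4\delta^3/(J_\perp^2\Lambda)]+o(1)$. As $\delta=(g_H-g_I)h+O(1)$, this is Eq.~(\ref{main}).

Let $\Lambda=0$. The same argument shows that ${\cal G}<0$ for $Y\ge1$, which is the upper bound in (d). For $\beta\ge\kappa\delta^{-1}\ln\delta$ with a large $\kappa$, we have $x\le\delta^{-1}$ and $y\le\delta^{-4}$. Equation~(\ref{G2}) then reads ${\cal G}/x=3\beta J_\perp^4/(8\delta^3)+O(\delta^{-4})>0$, which is the lower bound.

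The sign determinations above also prove the last statement of the theorem.

(e) For equal g-factors the Zeeman term commutes with the exchange terms. The Gibbs state is then proportional to $\hat Q\rho_{h=0}\hat Q$, where $\hat Q$ is a tensor product of one-spin operators. This map preserves full separability; the same observation underlies the field-independent limit temperatures of Ref.~\cite{Ros05}. We now use the following theorem of Ref.~\cite{Bak24}. If a Hamiltonian is a sum of Pauli strings with coefficients in $[-1,1]$, each acting on at most $s$ qubits and overlapping at most $d$ others, then its Gibbs state is fully separable for $\beta<1/(100ds)$. After a rescaling of the energy, this applies to $\rho_{h=0}$ with $s=2$ and $d$ bounded in terms of $q$. \hfill$\square$

\medskip
The bounds do not depend on the size of the graph, so they also hold in the thermodynamic limit. None of the limiting formulas contains $q$. In particular, they are the same for the chain and for the planar lattice of Ref.~\cite{Gal20}.

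The origin of the cases (b) and (c) can be read from Eqs.~(\ref{opz})--(\ref{av}). For $g_I<g_H$, the triangle is excited mainly by virtual hops of thermal magnons from its two nodal neighbours. With exactly two neighbours, $z^2$ and $p_\uparrow p_\downarrow$ agree at leading order, and the corrections of relative order $1/\delta$ decide. The term $\frac32\beta J_\perp^2$ comes from the effective hopping between the nodal spins and always favours entanglement. The term $\Lambda$ is the net repulsion of two magnons on their way onto the triangle. It does not fade with temperature. When $\Lambda>0$, the entanglement is destroyed only when real excitations of the triangle, of relative weight $y$, become comparable with $\delta^{-3}$. The resulting growth $h/\ln h$ is of the largest order allowed by the separability bound of Ref.~\cite{Bak26}. It occurs here for two equivalent spins in the same field, and for any value of their mutual coupling compatible with $\Lambda>0$.

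Two examples illustrate the role of the g-factors. For the couplings $J_H/J_I=-0.5$ and $0.25$ with $\Delta=2$ and $J_I>0$ used in Ref.~\cite{Gal19}, the limit $T_*$ is unaffected by any $J_\perp$. If the two g-factors are interchanged, then $\Lambda=2J_I-J_H>0$ in both cases, and any $J_\perp\ne0$ makes the threshold diverge. The limits $J_\perp\to0$ and $h\to\infty$ then do not commute. For the isotropic Heisenberg model ($\Delta=1$, $J_\perp=J_I$) with $g_I<g_H$, we have $\Lambda=2J_I$ regardless of $J_H$. The threshold diverges for $J_I>0$ and tends to $3|J_I|/4$ for $J_I<0$.

The surviving entanglement is very weak. At a fixed temperature with $\Lambda+\frac32\beta J_\perp^2>0$, Eq.~(\ref{G2}) gives
\begin{equation}
{\cal C}=\frac{J_\perp^2\,e^{-\beta\varepsilon}}{2\delta^3}\Big[\Lambda+\frac32\beta J_\perp^2+O(\delta^{-1})\Big].
\end{equation}
It is carried by the non-chiral states of the triangle ($z>0$), even when the chiral ones are lower in energy.

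\section{Summary}

We have determined the strong-field threshold of the pairwise entanglement for the double-tetrahedral chain and its analogues on regular lattices, without assuming that the nodal spins are classical. For Ising nodal spins, $T_*$ is an upper bound at all fields and is attained as $h\to\infty$. The same limit holds for quantum nodal spins with $g_I>g_H$. For quantum nodal spins with $g_I<g_H$, the threshold tends to $3J_\perp^2/(2|\Lambda|)$ if $\Lambda<0$, and it diverges according to Eq.~(\ref{main}) if $\Lambda>0$.

Two borderline cases are settled only in part. For $\Lambda=0$ we have found the order of the divergence but not its prefactor. For $g_I=g_H$ and $J_\perp\neq0$ we have proved that the threshold is bounded but have not computed its limit.

\end{document}
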